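\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Arg}{Arg}
\newcommand{\Id}{\mathrm{Id}}

\title{Winding Numbers And Equicontinuous Geodesic Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stability of the orbits of a geodesic flow can force strong geometric
conclusions. C.~Pries showed in \cite{Pr} that the geodesic flow of a compact
Riemannian surface is equicontinuous exactly when all geodesics are closed.
We give a short proof of this theorem by winding numbers. Under an
equicontinuous flow all orbits wind around a given closed orbit at the same
rate. This rate is rational, because the reversed orbit is closed and has the
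same period. A maximum principle in the plane then shows that the flow is
periodic. We need no simple closed geodesic, no global surface of section and
no structure theorem for homeomorphisms of surfaces.
\end{abstract}

\section{Introduction}

Throughout, $M$ is a smooth, compact, connected Riemannian surface without
boundary, orientable or not. We write $\Phi$ for the geodesic flow on the unit
tangent bundle $SM$. It preserves the Liouville volume form, which orients
$SM$, and it is reversible:
\begin{equation}\label{rev}
\Phi_t(-v)=-\Phi_{-t}(v).
\end{equation}
Distances $d$ are Riemannian, $\Arg$ takes values in $(-\pi,\pi)$, and $[p,q]$
is the straight segment from $p$ to $q$ in $\mathbb{C}$. A set is invariant
under a map if it equals its image.

Our aim is Theorem \ref{main}, which is due to Pries \cite{Pr}. One
implication is immediate from Wadsley's classical theorem, here as in
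\cite{Pr}. The work lies in showing that equicontinuity closes all geodesics,
and the only earlier proof of this that we know is the original one. It
constructs a return map on an annulus over a simple closed geodesic and shows,
by estimates of crossing times, that this map extends to a recurrent
homeomorphism of the sphere. It then combines two deep results: the existence
of three simple closed geodesics, and the fixed point theorem of Kolev and
P\'erou\`eme \cite{KP}, which rests on prime ends and Brouwer's lemma on
translation arcs. We use none of these steps. Apart from elementary homology
and the instability of a saddle, we need only the existence of one closed
geodesic, which may intersect itself.

Section 2 contains two statements about winding numbers. In section 3 we apply
them near a closed geodesic. In section 4 we deduce the theorem from the
connectedness of $SM$.

\section{Winding Behavior}

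\begin{definition}
A flow $\Phi$ is equicontinuous if to each $\epsilon>0$ there corresponds a
$\delta(\epsilon)>0$ such that $d(x,y)<\delta(\epsilon)$ implies
$d(\Phi_t(x),\Phi_t(y))<\epsilon$ for every $t\in\mathbb{R}$. A homeomorphism
$G$ is equicontinuous if the same holds for the maps $G^n$, $n\in\mathbb{Z}$.
\end{definition}

The third part of the next lemma is a standard type of argument. In the
language of Schwartzman \cite{Sch}, it implies that all orbits in $Y$ have the
same asymptotic cycle.

\begin{lemma}\label{wind}
Let $G$ be an equicontinuous homeomorphism of a closed manifold $X$, and let
$Y\subset X$ be open, connected and invariant.
\begin{enumerate}
\item Every fixed point of $G$ has arbitrarily small open, connected,
invariant neighbourhoods.
\item Every orbit in $Y$ has compact closure in $Y$.
\item Let $\Theta:Y\to S^1$ and $a:Y\to\mathbb{R}$ be continuous with
$\Theta\circ G=e^{ia}\Theta$, and put $a_n=\sum_{j=0}^{n-1}a\circ G^j$. Then
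for any $x,x'\in Y$ the sequence $a_n(x')-a_n(x)$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1, take the union of all iterates of a small ball around the fixed point.
For 2, note that $d(x,X-Y)\ge\epsilon$ implies
$d(G^n(x),X-Y)\ge\delta(\epsilon)$ for all $n$.

For 3, fix $x$. By 2 and equicontinuity there is a ball $W\subset Y$ around
$x$ on which all the functions
$$b_n(x')=\Arg\frac{\Theta(G^n(x'))}{\Theta(G^n(x))}$$
are defined and continuous. On $W$ the functions $a_n-a_n(x)$ and $b_n-b_0$
agree modulo $2\pi$ and vanish at $x$. Hence they are equal, and
$|a_n-a_n(x)|<2\pi$ on $W$. So boundedness of $a_n(x')-a_n(x)$ is an
equivalence relation with open classes on the connected set $Y$.
\end{proof}

Now let $D\subset\mathbb{C}$ be an open disc around $0$ and let
$F:D\to\mathbb{C}$ be a smooth map with $F(0)=0$ and $\|DF-\Id\|\le\frac14$.
Then $F-\Id$ is $\frac14$-Lipschitz and $F$ is injective. For
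$y\notin[x,F(x)]$ let
$$\theta(x,y)=\Arg\frac{F(x)-y}{x-y}$$
be the angle under which the segment $[x,F(x)]$ is seen from $y$. If $y$ is a
fixed point, this angle is defined for all $x\ne y$, and
$$\theta_n(x,y)=\sum_{j=0}^{n-1}\theta(F^j(x),y)$$
measures the winding of the orbit of $x$ around $y$.

The principle that a recurrent orbit winds around some fixed point is well
known. The idea of joining consecutive points of an orbit by segments, whose
directions are controlled by the Lipschitz condition, is due to Bonatti
\cite{Bo}. Bonatti and Kolev \cite{BK} use it to find a fixed point linked with
a given periodic orbit. For compactly supported area-preserving maps of the
disc, B\'eguin and Rezig Boubaker \cite[Section 4]{BR} obtain a fixed point
with nonzero mean winding from a theorem of Viterbo. We need a local version,
which we prove directly.

\begin{proposition}\label{plane}
Suppose that $F$ preserves a smooth area form and that $0$ has arbitrarily
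small invariant open neighbourhoods. Suppose that one of them, $U_0$, has
compact closure in $D$, and that $\theta_n(x,y)$ is bounded in $n$ for each
fixed point $y\in U_0$ and each $x\in U_0-\{y\}$. Then $F=\Id$ near $0$.
\end{proposition}

\begin{proof}
Let $\mu$ be the invariant area. For an invariant open set $U\subset U_0$
define
$$w_U(y)=\int_U\theta(x,y)\,d\mu(x),\qquad y\in\mathbb{C}.$$
The map $(s,x)\mapsto(1-s)x+sF(x)$ is a submersion on $[0,1]\times D$. So for
each $y$ the points $x$ with $y\in[x,F(x)]$ form a null set, and $w_U$ is
defined and continuous by dominated convergence. It has three properties.

\medskip
(a) \emph{If $y\in U_0$ is fixed, then $w_U(y)=0$.} Indeed, by invariance
$w_U(y)=\int_U\frac1n\theta_n(x,y)\,d\mu(x)$. The integrand is bounded by
$\pi$ and tends to $0$.

\medskip
(b) \emph{If $U$ lies in an open disc which does not contain $y$, then
$w_U(y)=0$.} Indeed, $x-y$ has a bounded continuous argument $\beta(x)$ on
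this disc, and $\theta(\cdot,y)=\beta\circ F-\beta$ has integral $0$ over $U$.

\medskip
(c) \emph{If $y\in D$ and $u=F(y)-y\ne0$, then $t\mapsto w_U(y+itu)$ is
nondecreasing on $[-1,1]$. If also $y\in U$, it is strictly increasing near
$t=0$.}

To see this, let $p=y+it_1u$ and $q=y+it_2u$ with $-1\le t_1<t_2\le1$. Let $C$
be the set of $x\in U$ for which $[x,F(x)]$ meets $[p,q]$. For $x\in C$ write
$F(x)-x=u+r$. Then
$$4|r|\le|x-y|\le|F(x)-x|+|u|\le|r|+2|u|,$$
so $|r|<|u|$. Thus all these segments cross $[p,q]$ in the same sense as the
vector $u$.

The function $\beta(\zeta)=\Arg\frac{\zeta-q}{\zeta-p}$ is continuous off
$[p,q]$, and it jumps from $\pi$ to $-\pi$ at a crossing in this sense. The
difference $\theta(x,q)-\theta(x,p)$ is the increment of a continuous argument
of $\frac{\zeta-q}{\zeta-p}$ along $[x,F(x)]$. Hence for almost every $x\in U$
$$\theta(x,q)-\theta(x,p)=\beta(F(x))-\beta(x)+2\pi\,\mathbf{1}_C(x).$$
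Integration gives $w_U(q)-w_U(p)=2\pi\mu(C)\ge0$. If $[p,q]\subset U$, then
$C$ contains a small half disc at the midpoint of $[p,q]$, on the side of
$-u$, so $\mu(C)>0$. This proves (c).

\medskip
Choose an open disc $E$ around $0$ with $\overline E\subset U_0$, and an
invariant open neighbourhood $U\subset E$ of $0$. Suppose that $F$ moves a
point of $U$. Then $w_U$ is not identically zero on $E$ by (c), while it
vanishes on $\partial E$ by (b). Put
$$w=w_U+\epsilon\,w_{U_0}.$$
For small $\epsilon>0$ the maximum of $|w|$ on $\overline E$ is positive and
is attained at an interior point $y$. By (a), $y$ is not fixed. By (c), $w$ is
then strictly increasing along a short segment centred at $y$. This is
impossible at a local extremum. Hence $F=\Id$ on $U$.
\end{proof}

\section{The Local Return Map}

In this section $\Phi$ is equicontinuous, $\Phi_L(v)=v$ for some $L>0$, and
$\Gamma\subset SM$ is the orbit of $v$. The period $L$ need not be minimal.
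Note that $\Gamma$ is an embedded circle, even if the geodesic intersects
itself.

\begin{proposition}\label{local}
There is an integer $k\ge1$ such that $\Phi_{kL}=\Id$ near $v$. If
$D\Phi_L(v)=\Id$, we can take $k=1$.
\end{proposition}

We shall compare all orbits with the orbit of $-v$. It satisfies
\begin{equation}\label{partner}
\Phi_L(-v)=-v\qquad\mbox{and}\qquad -v\notin\Gamma.
\end{equation}
Both facts follow from (\ref{rev}), since $\Phi_{2t}(v)=-v$ would give
$\Phi_t(v)=\Phi_{-t}(-v)=-\Phi_t(v)$.

If $\Theta$ is a continuous map from a $\Phi$-invariant open set to $S^1$, its
\emph{increment in time $T$} is the change $a(x)$ of a continuous argument of
$\Theta(\Phi_t(x))$ over $0\le t\le T$. The function $a$ is continuous, and
$\Theta\circ\Phi_T=e^{ia}\Theta$.

\begin{lemma}\label{link}
There is a continuous map $\Theta:SM-\Gamma\to S^1$ whose degree on a small
meridian of $\Gamma$ is $\pm m$ for some $m\ge1$.
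\end{lemma}

\begin{proof}
Recall that on a manifold $Y$ every homomorphism
$H_1(Y;\mathbb{Z})\to\mathbb{Z}$ is induced by a continuous map $Y\to S^1$.
Take any continuous map $SM\to S^1$ and let $a$ be its increment in time $2L$.
The geodesic $\gamma$ with $\dot\gamma(0)=v$ has a unit normal field $\nu$ of
period $2L$. The loops $(\cos r)\dot\gamma+(\sin r)\nu$, $0\le r\le\pi$,
deform $t\mapsto\Phi_t(v)$ into $t\mapsto\Phi_{-t}(-v)$, so $a(-v)=-a(v)$. By
Lemma \ref{wind} the sequence $n(a(v)-a(-v))$ is bounded. Hence $a(v)=0$.

It follows that $\Gamma$ has finite order $m$ in $H_1(SM;\mathbb{Z})$. The
intersection number with a $2$-chain bounded by $m\Gamma$ is a homomorphism
$H_1(SM-\Gamma;\mathbb{Z})\to\mathbb{Z}$ with value $\pm m$ on the meridian.
Let $\Theta$ induce it.
\end{proof}

\begin{proof}[Proof of the proposition]
Take a flow box $B$ around $v$ with coordinates
$(z,s)\in\mathbb{C}\times\mathbb{R}$, in which $v=(0,0)$, the flow is
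translation in $s$, and $\Gamma\cap B=\{z=0\}$. The map $G=\Phi_{kL}$ commutes
with the flow, so near $v$ it has the form
\begin{equation}\label{form}
G(z,s)=(F(z),s+h(z)),\qquad F(0)=0,\quad h(0)=0.
\end{equation}
The Liouville form equals $\omega\wedge ds$ for an area form $\omega$ in the
variable $z$, and $F$ preserves $\omega$. Projecting the neighbourhoods of
Lemma \ref{wind}, we see that $0$ has arbitrarily small $F$-invariant open
neighbourhoods.

We first choose $k$. We have $DF(0)=A^k$, where $A$ is the matrix obtained for
$k=1$ and $\det A=1$. A saddle has no small invariant neighbourhoods
(Hartman--Grobman), so $A$ is not hyperbolic. Thus $A$ is conjugate to a
rotation, or to
$\pm\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$ with $c$ as
small as we like. For a suitable $k$, and after a real linear change of $z$,
we therefore have
$$\|DF-\Id\|\le\frac1{4m}$$
on a disc $D$ around $0$, with $m$ as in Lemma \ref{link}. If
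$D\Phi_L(v)=\Id$, then $A=\Id$ and we take $k=1$.

Next we normalize the map $\Theta$ of Lemma \ref{link}. The set $B-\Gamma$ has
the homotopy type of a meridian. So, after replacing $\Theta$ by
$\overline\Theta$ if necessary, $\Theta=e^{ib}(z/|z|)^m$ on $B-\Gamma$ with a
continuous real function $b$. Multiplying by $e^{-i\chi b}$, where $\chi$ is a
cutoff function at $v$, we obtain
\begin{equation}\label{norm}
\Theta=(z/|z|)^m\qquad\mbox{near }v.
\end{equation}

Let $V$ be an open, connected, $G$-invariant neighbourhood of $v$, so small
that (\ref{form}) and (\ref{norm}) hold on it and $U_0=z(V)$ has compact
closure in $D$. Let $y\in U_0$ be a fixed point of $F$. The open set
$Y=V-\{z=y\}$ is $G$-invariant. It is connected, since we have removed a
closed submanifold of codimension $2$. We claim that the sequence
$\theta_n(z,y)$ is bounded at every point of $Y$.

If $y\ne0$, apply Lemma \ref{wind} on $Y$ to the map $(z-y)/|z-y|$ and the
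function $\theta(z,y)$. The sums $\theta_n(z,y)$ vanish at the point $v\in Y$,
so the claim follows.

If $y=0$, let $a$ be the increment of $\Theta$ in time $kL$. By (\ref{norm}),
the continuous function $a-m\theta(z,0)$ on $Y$ has values in
$2\pi\mathbb{Z}$, so it is constant. Subtract this constant from $a$. We still
have $\Theta\circ G=e^{ia}\Theta$ on the connected set $SM-\Gamma$. By
(\ref{partner}), $-v$ is a fixed point of $G$ in this set. Hence
$a(-v)\in2\pi\mathbb{Z}$, and by Lemma \ref{wind} the sequence
$$m\,\theta_n(z,0)-n\,a(-v)$$
is bounded at every point of $Y$. Since
$m|\theta(z,0)|\le m\arcsin\frac1{4m}<\pi$, this forces $a(-v)=0$, and the
claim follows again.

Proposition \ref{plane} now gives $F=\Id$ near $0$. For small $z$ the points
$G^n(z,0)=(z,nh(z))$ stay in $V$, so $h(z)=0$. Thus $G=\Id$ near $v$.
\end{proof}

\section{Periodic Geodesic Flows On Surfaces}

\begin{definition}
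A P-manifold is a Riemannian manifold on which every geodesic is closed.
\end{definition}

We quote two classical results, one for each direction of the theorem.

\begin{theorem}[Wadsley]\label{wad}
The unit speed geodesics of a compact connected P-manifold have a common
period.
\end{theorem}

\begin{theorem}[Birkhoff, Lyusternik--Fet]\label{one}
Every closed Riemannian manifold of positive dimension carries a nonconstant
closed geodesic.
\end{theorem}

For the first see \cite{Wa} or \cite[Chapter 7]{Be}, and for the second see
\cite{Kl}.

\begin{theorem}[Pries]\label{main}
For a compact Riemannian surface $M$ these statements are equivalent:
\begin{enumerate}
\item $M$ is a P-manifold.
\item The geodesic flow $\Phi$ on $SM$ is equicontinuous.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume 1. By Theorem \ref{wad} we have $\Phi_T=\Id$ for some $T>0$. Then 2
follows from the uniform continuity of $\Phi$ on $[0,T]\times SM$.

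Assume 2. By Theorem \ref{one} and Proposition \ref{local} there is a $T>0$
such that the fixed point set of $\Phi_T$ has nonempty interior $O$. Let $v$
lie in the closure of $O$. By continuity $\Phi_T(v)=v$ and $D\Phi_T(v)=\Id$.
Proposition \ref{local}, with $L=T$ and $k=1$, shows that $v\in O$. So $O$ is
open and closed in the connected manifold $SM$. Hence $\Phi_T=\Id$, and every
geodesic is closed.
\end{proof}

Note that reversibility entered only through the orbit of $-v$, and that it
cannot be dropped. For Katok's non-reversible Finsler metrics on $S^2$ (see
\cite{Zi}) the geodesic flow is part of a smooth torus action, so it is
equicontinuous. It has just two closed orbits, and their periods are
incommensurable.

\end{document}
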